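\documentclass[notitlepage]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fl}{\mathrm{fl}}
\newcommand{\mis}{\mathrm{mis}}

\begin{document}
\title{Scarred eigensections of flat bundles over\\ hyperbolic manifolds of dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}\quad We show that quantum unique ergodicity fails for flat unitary Hilbert bundles over every closed hyperbolic $3$-manifold. The same holds in each higher dimension for the closed hyperbolic manifolds that contain a closed totally geodesic hypersurface. For every large eigenvalue and every invariant probability measure of the geodesic flow, we construct an exact eigensection that places a fixed fraction of its mass next to the projection of that measure. The construction takes place on the classical side of the quantum-classical correspondence. We start from an invariant Hermitian form on a principal series representation and make it positive by an iteration on a Bass-Serre tree.

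\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\M=\Gamma\backslash\mathbb H^n$ be a closed oriented hyperbolic manifold and put $\rho=(n-1)/2$. The quantum-classical correspondence of Dyatlov, Faure, and Guillarmou \cite{DFG} relates Laplace eigenfunctions of eigenvalue $\rho^2+r^2$ to first band Pollicott-Ruelle resonant states of the geodesic flow. These states are in turn described by $\Gamma$-invariant distributions on the sphere at infinity. K\"uster and Weich \cite{KW} extended the correspondence to associated vector bundles, and they point to vector-valued quantum ergodicity as a natural application. The central problem in this direction is the \emph{quantum unique ergodicity} conjecture of Rudnick and Sarnak \cite{RS}. It predicts that all eigenfunctions equidistribute as $r\to\infty$.

We study this problem for flat bundles. Let $\tau$ be a unitary representation of $\Gamma$ on a separable Hilbert space $\Hh$. An \emph{eigensection} of the associated flat bundle is a smooth map $\psi:\mathbb H^n\to\Hh$ with
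\[
\psi(\gamma x)=\tau(\gamma)\psi(x)\quad\forall\,\gamma\in\Gamma,\qquad \Delta\psi=(\rho^2+r^2)\psi .
\]
It is \emph{normalized} if $|\psi|^2\vol$ is a probability measure on $\M$. Locally this is the scalar eigenvalue equation, and the semiclassical calculus for scalar symbols is uniform in $\tau$ \cite{FGW}. It is known that quasimodes of spectral width $\varepsilon/\log r$ need not equidistribute. One may therefore hope that an argument which uses the eigenvalue equation exactly would prove equidistribution, again uniformly in $\tau$. We show that no such argument exists. Throughout, $n\geq3$, and we make the following

\begin{assumption}\label{ass}
The group $\Gamma$ has a separable convex cocompact subgroup $\Lambda$, with domain of discontinuity $\Omega$, such that $\Lambda\backslash\Omega$ is disconnected.
\end{assumption}

\begin{rem}
Separable means that $\Lambda$ is an intersection of subgroups of finite index. Assumption \ref{ass} holds for \emph{every} closed hyperbolic $3$-manifold, because quasi-Fuchsian surface subgroups exist \cite{KM} and are separable \cite{Agol}. In any dimension it holds if $\M$ contains an immersed closed totally geodesic hypersurface: the subgroup preserving a lift and its two sides is separable by \cite{Ber}. This covers the arithmetic manifolds of simplest type and the non-arithmetic manifolds of Gromov and Piatetski-Shapiro.
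\end{rem}

\begin{thm}\label{thm:main}
Under Assumption \ref{ass} there are $c,r_0>0$ with the following property. Let $r\geq r_0$, and let $\nu$ be a probability measure on $S^\ast\M$ that is invariant under the geodesic flow. Then there are a unitary representation $\tau$ and a normalized eigensection $\psi$ of eigenvalue $\rho^2+r^2$ such that
\[
|\psi|^2\vol\;\geq\;c\,\nu_r .
\]
Here $\nu_r$ is a probability measure obtained from the projection of $\nu$ to $\M$ by moving mass over distances at most $r^{-1/4}$.
\end{thm}

Thus every weak limit of $|\psi|^2\vol$ as $r\to\infty$ dominates $c$ times the projection of $\nu$. In particular, any closed geodesic and any closed totally geodesic submanifold can carry mass at least $c$ in the limit. In dimension three one can pass to bundles of finite rank at the price of an arbitrarily small potential.

\begin{thm}\label{thm:finite}
Let $n=3$, let $r,\nu$ be as in Theorem \ref{thm:main}, and let $j\in\mathbb N$ and $\varepsilon>0$. There are a flat Euclidean bundle of finite rank and finite holonomy, a field $\mathbf V$ of symmetric endomorphisms with $\|\mathbf V\|_{C^j}\leq\varepsilon$, and a normalized solution of $(\Delta+\mathbf V)\psi=(1+r^2)\psi$ with $|\psi|^2\vol\geq\frac c2\nu_r$.
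\end{thm}

\begin{rem}
These theorems do not decide the conjecture of Rudnick and Sarnak, which concerns the trivial representation. The space $\Hh$ in Theorem \ref{thm:main} may have infinite dimension, and we do not prove that one can take $\mathbf V=0$ in Theorem \ref{thm:finite}. The constant $c$ is not explicit. Our method needs a splitting of a finite index subgroup of $\Gamma$, so it does not apply to lattices with property (T).
\end{rem}

Let us compare this with earlier work. Logarithmic quasimodes with scars were constructed by Brooks \cite{Br}, by Eswarathasan and Nonnenmacher \cite{EN}, and, in higher dimensions, by Eswarathasan and Silberman \cite{ES}. As in these works, the scar below comes from a beam that stays narrow for a time proportional to $\log r$. Exact scarred eigenstates exist for quantum cat maps \cite{FND}. In the positive direction, there are entropy bounds \cite{AN} and, on surfaces, full support \cite{DJ}. Fu, Gong, and Wang \cite{FGW} prove the latter uniformly for all flat Hilbert bundles. Quantum ergodicity for sequences of flat bundles of growing rank is due to Ma and Ma \cite{MM} and to Ceki\'c and Lefeuvre \cite{CL}. Ma \cite{Ma} obtains unique ergodicity for certain arithmetic sequences of bundles.

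Our gluing step has two discrete ancestors. One is the pairing of trees by which Ganguly and Srivastava \cite{GS} and Alon, Ganguly, and Srivastava \cite{AGS} produce localized eigenvectors on graphs. The other is the extension of positive definite functions on free groups by Bakonyi and Timotin \cite{BT}. On a manifold these methods meet two obstacles. Eigenfunctions are analytic, so they cannot be prescribed freely on the pieces. Moreover, for $n\geq3$ the groups of the pieces are so large that matrix coefficients are not summable over them.

The article is organized as follows. Section \ref{sec:prelim} cuts $\mathbb H^n$ into pieces along a tree of walls. Section \ref{sec:scar} constructs a $\Gamma$-invariant Hermitian form with a scar. It is not positive, but it is almost positive near each piece. Section \ref{sec:jump} shows how to remove a small mismatch between forms on adjacent pieces. Section \ref{sec:glue} turns almost positive forms that match up to frequency $N$ into positive forms that almost match up to frequency $4N$. In Section \ref{sec:proof} we alternate the last two steps. The limit is positive and invariant, and it is the Gram kernel of the desired eigensection.

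\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive constants that depend only on $\M$ and on choices made once for $\M$. We always assume that $r$ is large and that the frequency parameter $N$ satisfies $N\geq r^2$.

\subsection{The principal series}

Write $X=\mathbb H^n=G/K$ with $G=\mathrm{SO}(n,1)_0$ and base point $o$. Put $m=n-1$, $s=\rho+ir$, and $|g|=d(o,go)$. Let $B$ be the sphere at infinity with its round probability measure, and let $P(go,\xi)=|(g^{-1})'(\xi)|$ be the Poisson kernel. The irreducible unitary representation $\pi=\pi_r$ acts on $V=L^2(B)$ by
\[
\pi(g)w=P(go,\cdot)^s\;w\circ g^{-1}.
\]
The unit vectors $\varphi_x=P(x,\cdot)^s$ satisfy $\pi(g)\varphi_x=\varphi_{gx}$ and $\Delta_x\varphi_x=(\rho^2+r^2)\varphi_x$. For a Hermitian form we write $Q(w)=Q(w,w)$ and $(gQ)(w)=Q(\pi(g)^{-1}w)$.

Fix an even integer $k>\rho+1$. We write $\|\cdot\|$ for the norm of $V$ and $\|\cdot\|_{(k)}$ for that of $H^k(B)\subset C^1(B)$. Then $\|\pi(g)w\|_{(k)}\leq r^Ce^{C|g|}\|w\|_{(k)}$. Harish-Chandra's function is
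\[
\Xi(x,y)=\int_BP(x,\xi)^\rho P(y,\xi)^\rho\,d\xi\asymp(1+d(x,y))e^{-\rho d(x,y)}.
\]
It satisfies
\begin{gather}
|\langle\pi(g)w,\pi(g')w'\rangle|\leq\|w\|_\infty\|w'\|_\infty\,\Xi(go,g'o),\label{eq:coef}\\
\int_{d(x,z)\leq t}\Xi(x,z)\,\Xi(z,y)\,dz\leq C(1+t)^3\,\Xi(x,y).\label{eq:conv}
\end{gather}
The second bound follows from the mean value property of $\Xi$. It remains true if $dz$ is replaced by a measure giving bounded mass to unit balls. See \cite{Kn} for these facts and for the Plancherel formula used below.

\subsection{The tree of walls}

Let $\Cc$ be the closed $1$-neighborhood of the convex hull of the limit set of $\Lambda$. Write $\Omega=I^+\sqcup I^-$ with $I^\pm$ open, non-empty, and $\Lambda$-invariant. Then $X\setminus\Cc=U^+\sqcup U^-$, where $U^\pm$ is the union of the normal rays that end in $I^\pm$. Choose a smooth $\Lambda$-invariant function $\sigma:X\to[0,1]$ equal to $0$ on $U^+$ and to $1$ on $U^-$.

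Let $d_0$ be a large number, to be fixed in Lemma \ref{lem:freq} in terms of $\Lambda$ alone. Only finitely many double cosets $\Lambda\gamma\Lambda$ satisfy $d(\Cc,\gamma\Cc)<d_0$. By separability, after replacing $\Gamma$ by a subgroup of finite index we have
\[
d(\Cc,\gamma\Cc)\geq d_0\qquad\forall\,\gamma\in\Gamma\setminus\Lambda .
\]
This replacement is harmless for Theorem \ref{thm:main}. Invariant measures lift to finite covers, and eigensections descend by inducing the representation.

An \emph{oriented wall} $e=(\Cc_e,I_e,U_e,\sigma_e)$ is a $\Gamma$-translate of $e_0=(\Cc,I^+,U^+,\sigma)$ or of its opposite $\bar e_0=(\Cc,I^-,U^-,1-\sigma)$. The walls are disjoint and connected, and each has two sides, so they are the edges of a tree. A vertex $p$ is a class of points outside the walls that lie on the same side of every wall. The edge $e$ goes from $e^-$ to $e^+\subset U_e$. The set
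\[
\Cc_p=X\setminus\bigcup_{e^-=p}U_e
\]
is convex, because a geodesic that enters and leaves $U_e$ would have to leave and re-enter the convex set $\Cc_e$. The stabilizer $\Gamma_p$ acts cocompactly on $\Cc_p$. It is therefore convex cocompact, with domain of discontinuity $\Omega_p=\bigsqcup_{e^-=p}I_e$. Its limit set is a null set and its critical exponent is smaller than $m$ \cite{Su}. The sets $\Cc_p$ cover $X$.

There are at most two orbits of vertices. In estimates for one vertex $p$ we assume $o\in p$, which changes Sobolev norms by factors $r^C$ only. The nearest point projection $\pr$ onto a closed convex set satisfies
\begin{equation}\label{eq:proj}
d(x,y)\geq d(x,\pr\, y)+d(\pr\, y,y)-C\qquad\text{for $x$ in the set and $y\in X$.}
\end{equation}

Fix $\delta<m$ larger than the critical exponents of all $\Gamma_p$, and fix $\alpha$ with $\delta/2<\alpha<\rho$. Hyperbolic groups have the rapid decay property \cite{Jo,dlH}: convolution by $f$ has norm at most $C\|(1+|\cdot|)^Cf\|_{\ell^2}$ on $\ell^2(\Gamma_p)$. Consequently,
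\begin{equation}\label{eq:RD}
\text{the kernel $e^{-\alpha d(x,y)}$ is bounded on $\ell^2$ of any separated subset of $\Cc_p$.}
\end{equation}
This will replace absolute summability.

\subsection{Frequencies on a wall}

The function $h=(\sum_{\lambda\in\Lambda}P(\lambda o,\cdot)^m)^{1/m}$ is real-analytic on $\Omega$. Multiplying the round metric by $h^2$ gives a $\Lambda$-invariant metric with compact quotient. By translation, each wall gets a metric on $I_e\sqcup I_{\bar e}$, with conformal factor $h_e$ and Laplacian $\Delta_e$. We identify $V$ with $L^2(I_e\sqcup I_{\bar e})$ through $w\mapsto h_e^{-s}w$. In this way $\Omega_p$ also carries a metric, with conformal factor $h_p$ and Laplacian $\Delta_p$. Put
\[
E_e^N=1_{[0,N^2]}(\Delta_e),\qquad W_e^N=E_e^NV=W_{\bar e}^N,\qquad \Pi_p^N=1_{[0,N^2]}(\Delta_p).
\]
Let $\mathscr X_p=H^k(\Omega_p)\subset V$, with norm $\|w\|_p=\|(1+\Delta_p)^{k/2}w\|$.

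For $\xi\in\Omega_p$ let $\hat\xi\in\partial\Cc_p$ be the point where $P(\cdot,\xi)$ is maximal on $\Cc_p$. Near $\xi$ we use the visual coordinates seen from $\hat\xi$. By cocompactness, $h_p(\xi)\asymp P(\hat\xi,\xi)$, and the metric is uniformly analytic in these coordinates. Seen from $\hat\xi$, every $x\in\Cc_p$ makes an angle of at least $\pi/2$ with $\xi$. Hence
\begin{equation}\label{eq:hol}
\log\frac{P(x,\cdot)}{h_p}=-d(x,\hat\xi)+O(1),\qquad x\in\Cc_p,
\end{equation}
holomorphically on a complex ball around $\xi$. The radius of this ball and the error bound depend only on $\Lambda$.

Now let $e^-=p$ and $\xi\in\Omega_p\setminus I_e$, and let $\hat\xi_e$ be the projection of $\xi$ to $\Cc_e$. Applying \eqref{eq:hol} with $x=\hat\xi_e$ gives, in the same sense,
\begin{equation}\label{eq:hol2}
\log(h_e/h_p)=-d(\hat\xi_e,\hat\xi)+O(1),\qquad d(\hat\xi_e,\hat\xi)\geq d_0 .
\end{equation}

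\begin{lem}\label{lem:space}
The spaces $H^k(B)$ and $H^k(I_e\sqcup I_{\bar e})$, $e^-=p$, embed in $\mathscr X_p$ with norm at most $r^C$. Conversely, each $w\in C^\infty(B)$ is a finite sum $\sum_{\gamma\in\Gamma_p}\pi(\gamma)w_\gamma$ with $w_\gamma$ smooth and $\sum\|w_\gamma\|_{(k)}^2\leq r^C\|w\|_p^2$.
\end{lem}

\begin{proof}
Let $q$ be $1/h_p$ or $h_e/h_p$. By \eqref{eq:hol} and \eqref{eq:hol2}, $q$ and the derivatives of $\log q$ are bounded on $\Omega_p$. So the derivatives of $q^su$ up to order $k$ are bounded by $Cr^kq^\rho$ times the derivatives of $u$ in the other metric. As $q^m$ is the ratio of the two volume forms, the first claim follows.

Choose $\beta\in C_c^\infty(\Omega_p)$ whose $\Gamma_p$-translates sum to $1$. The pieces $(\beta\circ\gamma^{-1})w$ with $|\gamma|\leq t$ obey the required bound. The remainder is supported within $Ce^{-t}$ of the limit set, and its $j$-th derivatives are $O_w(e^{jt})$. Cut it into $O(e^{\delta t})$ smooth pieces of diameter $e^{-t}$. Each piece is $\pi(\gamma)w'$ with $|\gamma|=t+O(1)$ and $\|w'\|_{(k)}=O_{r,w}(e^{-\rho t})$, and each $\gamma$ occurs boundedly often. Their contribution is $O_{r,w}(e^{(\delta-m)t})$, so it suffices to take $t$ large.
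\end{proof}

Thus, to bound a form by $r^CA\|\cdot\|_p^2$ it suffices to bound it by $A\sum\|w_\gamma\|^2_{(k)}$ on finite sums. By \eqref{eq:RD}, a $\Gamma_p$-invariant form $T$ has this property, with $CA$ in place of $A$, if
\begin{equation}\label{eq:crit}
|T(w,\pi(\gamma)w')|\leq Ae^{-\alpha|\gamma|}\|w\|_{(k)}\|w'\|_{(k)}\qquad\forall\,\gamma\in\Gamma_p .
\end{equation}
Bounded forms will be extended to $\mathscr X_p$ by continuity. By Lemma \ref{lem:space} and density, an identity between forms at $e^-$ and $e^+$ that holds on $C^\infty(B)$ persists on $W_e^N$.

The next lemma says that frequencies contract on passing from one wall to the next.

\begin{lem}\label{lem:freq}
If $d_0$ is large enough, the following holds. Let $w_e\in W_e^{4N}$ be supported in $I_{\bar e}$, for each $e$ with $e^-=p$. Put $w=\sum_ew_e$ and $a^2=\sum_e\|w_e\|^2$. Then
\[
\|w\|_p\leq N^Ca,\qquad \|(1-\Pi_p^N)w\|_p\leq e^{-cN}a .
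\]
Moreover, $\|(1-\Pi_p^N)\varphi_x\|_p\leq e^{-cN}$ for $x\in\Cc_p$, and
\[
\|(1-E_e^N)\varphi_x\|+\|(1-E_e^N)d\varphi_x\|\leq Ce^{-cN}\qquad\text{for }x\in\Cc_e .
\]
The last bound holds for $x$ in any compact set, with constants depending on that set, $e$, and $r$.
\end{lem}

\begin{proof}
In this proof $C_1$ denotes constants that depend only on $\Lambda$. By \eqref{eq:hol2}, the complex ball around $\xi\in\Omega_p\setminus I_e$ lies in a complex ball of radius $\kappa=C_1e^{-d_0}$ for the metric of $e$. There we have $|(h_e/h_p)^s|\leq e^{C_1r}e^{-\rho d(\hat\xi_e,\hat\xi)}$.

The function $\cosh(t\sqrt{\Delta_e})w_e$ is harmonic on $I_{\bar e}\times\mathbb R$, and its norm on the slice $t$ is at most $e^{4N|t|}\|w_e\|$. We apply the interior analytic estimates on balls of radius $C_1\kappa$. They show that $w_e$ extends to the complex balls of radius $\kappa$. Let $M_e(y)$ be its supremum over those balls whose centers project to within distance $1$ of $y\in\Cc_e$. Summing over a separated net in $\Cc_e$, we get $\sum_yM_e(y)^2\leq Ce^{C_1\kappa N}\|w_e\|^2$. Cauchy's inequalities give, for $j\geq1$,
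\[
|\Delta_p^jw(\xi)|\leq(C_1j)^{2j}e^{C_1r}\sum_{e:\,\xi\notin I_e}e^{-\rho d(\hat\xi_e,\hat\xi)}M_e(\hat\xi_e).
\]
Hence $\|\Delta_p^jw\|\leq C(C_1j)^{2j}e^{C_1(r+\kappa N)}a$ by \eqref{eq:RD}. For $2j\geq k$ we also have $\|(1-\Pi_p^N)w\|_p\leq CN^{k-2j}\|\Delta_p^jw\|$. Take $j=\lfloor N/3C_1\rfloor$ and fix $d_0$ so that $C_1\kappa<1/3C_1$. Since $N\geq r^2$, the second bound follows.

The same argument on real balls, with Sobolev's inequality in place of the analytic estimate, gives $\|w\|\leq N^Ca$. Together with the second bound, this proves the first. For $\varphi_x$ and $d\varphi_x$, apply Cauchy's inequalities using \eqref{eq:hol} and note that $e^{-\rho d(x,\hat\xi)}$ is square integrable. For $x$ in a compact set, \eqref{eq:hol} holds on both sides of $e$ with a smaller radius.
\end{proof}

\subsection{A regularized sum over the lattice}

Normalize Haar measure so that $\Gamma\backslash G$ has volume $1$, and put
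\[
\E(F)=\sum_{\gamma\in\Gamma}F(\gamma)-\int_GF(g)\,dg
\]
when both terms converge absolutely. Let $F^\sharp$ be the sum of $|F|$ and the norms of the first left and right derivatives of $F$. Fix a smooth decreasing function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $\chi_t(g)=\chi(|g|-t)$.

\begin{lem}\label{lem:reg}
Suppose that $F^\sharp(g)\leq A(1+|g|)^2e^{-m|g|}$. Then $\E(F):=\lim_{t\to\infty}\E(F\chi_t)$ exists. It is unchanged by left and right translations by $\Gamma$, and
\[
|\E(F(1-\chi_t))|\leq CAe^{-ct}.
\]
\end{lem}

\begin{proof}
This is the usual passage from mixing to counting, cf.\ \cite{EM}. Let $F$ be supported in $|g|\leq t$, and convolve it on both sides with a bump function of radius $\eta$. This changes $\E(F)$ by $O(\eta e^{mt}\sup F^\sharp)$. The lattice sum of the smoothed function is the integral of $F$ against a matrix coefficient of the periodized bump. By exponential mixing on $\Gamma\backslash G$, this coefficient is $1+O(\eta^{-C}e^{-c|g|})$. Optimizing $\eta$ gives $|\E(F)|\leq Ce^{(m-c)t}\sup F^\sharp$.

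Applied to unit shells, this gives the existence of the limit and the tail bound. A fixed translation changes $\chi_t$ by a Lipschitz function supported in a shell of bounded width, which gives the invariance.
\end{proof}

\section{An invariant form with a scar}\label{sec:scar}

\begin{prop}\label{prop:scar}
There are a $\Gamma$-invariant Hermitian form $Q$ on $C^\infty(B)$ and a measure $\nu_r$ as in Theorem \ref{thm:main} such that, for all $p$,
\begin{gather*}
-r^{-4k-1}\|w\|_p^2\leq Q(w)\leq r^C\|w\|_p^2,\\
\int_\M Q(\varphi_x)\,dx\leq C\log r,\qquad Q(\varphi_x)\,\vol\geq\vol+c\,(\log r)\,\nu_r .
\end{gather*}
\end{prop}

Let $v$ be a smooth unit vector with $\|v\|_{(k)}\leq r^C$, and put
\[
F_{w,w'}(g)=\langle w,\pi(g)v\rangle\overline{\langle w',\pi(g)v\rangle},\qquad Q_v(w,w')=r^m\E(F_{w,w'}).
\]
By \eqref{eq:coef}, Lemma \ref{lem:reg} applies with $A=r^C\|w\|_{(k)}\|w'\|_{(k)}$. So $Q_v$ is a $\Gamma$-invariant Hermitian form. We compare it with its truncation by the $\Gamma_p$-invariant cutoff
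\[
\chi_p(g)=\chi\big(d(go,\Cc_p)-R\big),\qquad R=C_0\log r,\quad C_0\geq1 .
\]
In the next two lemmas the constants do not depend on $C_0$, provided that $r$ is large in terms of $C_0$.

\begin{lem}\label{lem:tail}
The sum and the integral in $\E(F_{w,w}\chi_p)$ are at most $r^Ce^{CR}\|w\|_p^2$. The form $T(w,w')=\E(F_{w,w'})-\E(F_{w,w'}\chi_p)$ satisfies $|T(w)|\leq r^Ce^{-cR}\|w\|_p^2$.
\end{lem}

\begin{proof}
The first claim follows from \eqref{eq:coef}, \eqref{eq:proj}, \eqref{eq:RD}, and Lemma \ref{lem:space}. For the second we verify \eqref{eq:crit}. Let $\|w\|_{(k)}=\|w'\|_{(k)}=1$, $\gamma\in\Gamma_p$, $d=|\gamma|$, and $F=F_{w,\pi(\gamma)w'}$. For $t\geq R$ write
\[
T(w,\pi(\gamma)w')=\E\big(F(1-\chi_p)\chi_t\big)+\E\big(F(1-\chi_t)\big)-\E\big(F\chi_p(1-\chi_t)\big).
\]
The second term is at most $r^Ce^{Cd-ct}$, by Lemma \ref{lem:reg}. We bound the third by absolute values. Consider the points at distance $u+O(1)$ from $\Cc_p$ whose projection is at distance $l+O(1)$ from $o$. They have volume $O(e^{mu+\delta l})$ and lie at distance $u+l+O(1)$ from $o$. As $u\leq R+1$ and $l\geq t-R-C$, the third term is at most $r^Ce^{Cd-c(t-R)}$.

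For the first term we have two bounds:
\[
r^Ct^3\,\Xi(o,\gamma o)\qquad\text{and}\qquad r^Ce^{Cd}e^{t-R}e^{-cR}.
\]
The former is \eqref{eq:conv}. For the latter, note that the right derivatives of $\chi_p$ are bounded. A left derivative is bounded by the length of the corresponding Killing field at $\pr(go)$. This length is $O(e^{t-R})$ where $\chi_p$ is not constant and $\chi_t\neq0$. Since the function vanishes for $|g|\leq R$, Lemma \ref{lem:reg} gives the bound.

Fix small constants $0<\varepsilon\ll\varepsilon'\ll1$. If $d\leq\varepsilon R$, take $t=(1+\varepsilon')R$ and use the latter bound. Otherwise take $t=R+C'd$ with $C'$ large and use the former. In both cases the total is at most $r^Ce^{-cR}e^{-\alpha d}$.
\end{proof}

\begin{lem}\label{lem:planch}
For all $w\in V$ one has $\;r^m\int_G\chi_p(g)\,|\langle w,\pi(g)v\rangle|^2\,dg\leq CR\|w\|^2$.
\end{lem}

\begin{proof}
Let $\|w\|=1$. Let $f\in C_c(G)$ be supported where $d(go,\Cc_p)\leq R+1$, with $\|f\|_{L^2}=1$. By duality it suffices to prove $|\langle\pi(f)v,w\rangle|^2\leq CRr^{-m}$.

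For $\xi\in\Omega_p$ put $H(\xi)=P(\hat\xi,\xi)$ and $b(g,\xi)=\log(P(go,\xi)/H(\xi))$. On the support of $f$,
\[
b\leq R+1,\qquad b\leq2R+C-d(go,\hat\xi),
\]
the second bound by \eqref{eq:hol}. Let $\mu$ be the image under $b$ of the measure $f(g)\,(\pi(g)v)(\xi)\,\overline{w(\xi)}\,dg\,d\xi$. Then
\[
\hat\mu(\omega):=\int e^{i\omega b}\,d\mu(b)=\langle\pi_{r+\omega}(f)v,H^{i\omega}w\rangle .
\]
The Plancherel density of $\pi_{r'}$ is comparable to $r'^m$ for $r'\geq1$. Therefore
\begin{equation}\label{eq:pl}
\int_{|\omega|\leq r/2}|\hat\mu(\omega)|^2\,d\omega\leq Cr^{-m}.
\end{equation}
Next, $|\pi(g)v|\,|w|\,d\xi\leq r^Ce^{\rho b}\,|H^{-\rho}w|\,H^md\xi$, and $H^md\xi$ is comparable to the volume of $\Omega_p$. The second bound on $b$ and \eqref{eq:RD} thus give
\begin{equation}\label{eq:var}
\int e^{-(\rho-\alpha)b}\,d|\mu|(b)\leq r^Ce^{CR}.
\end{equation}

Take $\zeta\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$, and $L=C'R$ with $C'$ large. By \eqref{eq:var}, $\hat\mu(0)$ differs by $O(r^{-m})$ from
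\[
\int\zeta(b/L)\,d\mu(b)=\frac1{2\pi}\int L\hat\zeta(L\omega)\,\hat\mu(\omega)\,d\omega .
\]
The range $|\omega|\leq r/2$ contributes $O((Lr^{-m})^{1/2})$, by \eqref{eq:pl}. The remaining range contributes $O(r^{-m})$, because $\hat\zeta$ decays rapidly and the mass of $|\mu|$ is polynomial in $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scar}]
In the upper half-space model, $V=L^2(\mathbb R^m)$, and $\varphi_{(x,y)}(\xi)$ is a constant multiple of $(y/(y^2+|x-\xi|^2))^s$. Take $v(\xi)=r^{m/4}v_0(\sqrt r\,\xi)$, where $v_0\geq0$ is a unit bump supported in $|\xi|\leq\frac1{10}$. Put $u(z)=\langle\varphi_z,v\rangle$. In the region
\[
1\leq y\leq r^{1/4},\qquad|x|\leq\tfrac1{10}y^2r^{-1/2},
\]
the phase $r\log(y^2+|x-\xi|^2)$ varies by at most $\frac1{10}$ on the support of $v$. So $|u|^2\geq cy^{-m}r^{-m/2}$ there. The slice of this region at height $y$ has volume $c(yr^{-1/2})^m$ and lies within $r^{-1/4}$ of $(0,y)$. Hence
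\begin{equation}\label{eq:beam}
r^m|u|^2\vol\geq c\int_0^{\frac14\log r}\mu_t\,dt,
\end{equation}
where $\mu_t$ is a probability measure supported within $r^{-1/4}$ of $(0,e^t)$.

Lift $\nu$ to a probability measure $\tilde\nu$ on a fixed compact subset of $G$, so that $t\mapsto g(0,e^t)$ is the geodesic with the given initial covector. Define
\[
Q=\int Q_{\pi(g)v}\,d\tilde\nu(g)+(CR+2)\|\cdot\|^2,
\]
with $C$ as in Lemma \ref{lem:planch}. Fix $C_0$ large. Lemmas \ref{lem:tail} and \ref{lem:planch} give $Q(w)\leq r^C\|w\|_p^2$ and
\[
Q(w)\geq r^m\int\sum_{\gamma\in\Gamma}\chi_p(\gamma)\,|\langle w,\pi(\gamma g)v\rangle|^2\,d\tilde\nu(g)+2\|w\|^2-r^{-4k-1}\|w\|_p^2 .
\]
Take $w=\varphi_x$ with $x\in\Cc_p$, so that $\|w\|_p\leq Cr^k$. If $(\gamma g)^{-1}x$ lies in the region above, then $d(\gamma o,x)\leq R$ and $\chi_p(\gamma)=1$. Now project \eqref{eq:beam} to $\M$ and use the invariance of $\nu$. This gives the lower bound for $Q(\varphi_x)\vol$.

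Finally, let $x$ lie in a fixed bounded fundamental domain. Truncate by $\chi_R$, using Lemma \ref{lem:reg}, and drop the integral, which has a favorable sign. We obtain
\[
\int_\M Q_{\pi(g)v}(\varphi_x)\,dx\leq r^m\int_{d(o,z)\leq R+C}|u(z)|^2\,dz+1\leq CR .
\]
The last step is Lemma \ref{lem:planch} with $w=\varphi_o$ and with $2R$ in place of $R$.
\end{proof}

\section{Forms with prescribed jumps}\label{sec:jump}

A \emph{family} is a collection of bounded Hermitian forms $Q_p$ on $\mathscr X_p$ with $Q_{\gamma p}=\gamma Q_p$ for all $\gamma\in\Gamma$. Its \emph{mismatch} at frequency $N$ is
\[
\mis_N(Q)=\sup\big\{|Q_{e^-}(w)-Q_{e^+}(w)|:\ w\in W_e^N,\ \|w\|\leq1\big\},
\]
which does not depend on $e$.

\begin{prop}\label{prop:corr}
Let $Q$ be a family with $|Q_p(w)|\leq S\|w\|^2$. There is a family $Z$ with
\[
|Z_p(w)|\leq N^C\big(\mis_N(Q)+e^{-cN}S\big)\|w\|_p^2,\qquad\mis_N(Q+Z)\leq e^{-cN}S .
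\]
\end{prop}

We obtain $Z$ by summing the jump over all walls. There is one obstruction, the flux, which we discuss first. In this section $E=E^N_{e_0}$.

\subsection{The flux}

For a bounded Hermitian form $D$ on $V$, the $1$-form $j_D=\operatorname{Im}D(d\varphi_x,\varphi_x)$ on $X$ is divergence free. If $D$ is $\Lambda$-invariant, put
\[
\fl(D)=\int_{\Lambda\backslash X}\langle j_D,d\sigma\rangle .
\]
For $g\in G/\Lambda$ we write $D_g=gD$ and $\sigma_g=\sigma\circ g^{-1}$.

\begin{lem}\label{lem:prim}
Suppose that $\|D\|\leq1$ and $\fl(D)=0$. There are Hermitian forms $\Phi_x$ on $C^\infty(B)$, $x\in X$, with $\Phi_{gx}=g\Phi_x$ for all $g\in G$ and
\begin{gather}
\Phi_x-\Phi_y=\int_{G/\Lambda}\big(\sigma_g(x)-\sigma_g(y)\big)D_g\,dg,\label{eq:cocycle}\\
|\Phi_o(w,\pi(g)w')|\leq C\,\Xi(o,go)\,\|w\|_{(k)}\|w'\|_{(k)}.\notag
\end{gather}
\end{lem}

\begin{proof}
The integrand in \eqref{eq:cocycle} has compact support, and the integral is a $G$-equivariant additive cocycle in $(x,y)$. Its derivative at $o$ is
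\[
a(Y)=\int_{G/\Lambda}d\sigma_g(Y)\,D_g\,dg,\qquad Y\in\mathfrak g .
\]
We regard $a(Y)$ as a self-adjoint operator of norm at most $C|Y|$. The map $a$ is a $K$-equivariant Lie algebra cocycle that vanishes on $\mathfrak k$. So
\[
Y\longmapsto\begin{pmatrix}d\pi(Y)&a(Y)\\0&d\pi(Y)\end{pmatrix}
\]
defines a self-extension of the Harish-Chandra module of $\pi$.

Let $Y_i$ be an orthonormal basis of $\mathfrak p=T_oX$. The off-diagonal entry of the Casimir operator acts on $\varphi_o$ by a multiple of $\sum_i\operatorname{Im}\langle a(Y_i)d\pi(Y_i)\varphi_o,\varphi_o\rangle$. By unfolding, this is a multiple of $\fl(D)$, so it vanishes. The invariant differential operators on $X$ are polynomials in $\Delta$. Hence the submodule generated by $(0,\varphi_o)$ has no $K$-fixed vectors other than the multiples of $(0,\varphi_o)$. As $\pi$ is irreducible, this submodule splits the extension.

Thus $a(Y)=[d\pi(Y),\Phi]$, where $\Phi$ acts by a scalar $\phi_j$ on the spherical harmonics of degree $j$. We may take $\phi_0=0$. We may also replace $\phi_j$ by its real part, since $a(Y)$ is self-adjoint. The block of $d\pi(Y)$ from degree $j$ to degree $j+1$ is $s+j$ times the same block of multiplication by the linear function $Y$. For a unit vector $Y\in\mathfrak p$ its norm is at least $c$. So $|\phi_{j+1}-\phi_j|\leq C$, and $\|\Phi w\|_\infty\leq C\|w\|_{(k)}$.

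Define $\Phi_{go}=g\langle\Phi\,\cdot,\cdot\rangle$. The two sides of \eqref{eq:cocycle} have the same derivative at $o$, hence everywhere, so they agree. The bound follows from \eqref{eq:coef}.
\end{proof}

\subsection{Summing over the walls}

\begin{lem}\label{lem:jump}
Let $D=D(E\,\cdot,E\,\cdot)$ be $\Lambda$-invariant and Hermitian, with $\|D\|\leq1$ and $\fl(D)=0$. There is a family $Z$ with $Z_{e_0^-}-Z_{e_0^+}=D$ on $W_{e_0}^N$ and $|Z_p(w)|\leq N^C\|w\|_p^2$.
\end{lem}

\begin{proof}
\emph{Step 1: a local bound.} We have $\|Ez\|\leq N^C\|z\|_{H^{-k}(\Omega)}$. By Sobolev's inequality, the latter norm is controlled by the $\ell^2$ norm of the $L^1$ norms of $z$ on unit balls. On the unit ball around $\xi$ one has $h\asymp P(\hat\xi,\cdot)$. So for $z=\sum_i\pi(g_i)w_i$,
\begin{equation}\label{eq:loc}
\|E\pi(g)^{-1}z\|^2\leq N^C\int_{g\Cc}\Big(\sum_i\|w_i\|_\infty\,\Xi(g_io,y)\Big)^2dy .
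\end{equation}
For a single term, \eqref{eq:proj} and $\delta<m$ give
\begin{equation}\label{eq:loc1}
\|E\pi(g)^{-1}\pi(g_1)w\|\leq N^C\|w\|_\infty(1+u)e^{-\rho u},\qquad u=d(g_1o,g\Cc).
\end{equation}

\emph{Step 2: the definition.} Choose a smooth compactly supported function $\beta\geq0$ on $X\cup\Omega$ whose $\Lambda$-translates sum to $1$. Put
\[
F_x(g)=\beta(g^{-1}x)\,\sigma_g(x)\,D_g(w,w'),\qquad Z_x(w,w')=\E(F_x)+\Phi_x(w,w').
\]
We claim that Lemma \ref{lem:reg} applies to $F_o$ with $A=N^C\|w\|_{(k)}\|w'\|_{(k)}$. The same then holds for $F_x$, with constants depending on $x$.

On the support of $F_o$ we have $d(o,g\Cc)=|g|+O(1)$, and the left and right derivatives of $(\beta\sigma)(g^{-1}o)$ are bounded. So \eqref{eq:loc1} bounds $F_o$ and its left derivatives. A right derivative replaces $z=\pi(g)^{-1}w$ by $d\pi(Y)z$. Let $\zeta\in C_c^\infty(\Omega)$ be $1$ near $\Omega\cap\operatorname{supp}\beta$. Then
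\[
\|(1-\zeta)z\|_{C^1(B)}\leq Cre^{-\rho|g|}\|w\|_{(k)},\qquad
\|d\pi(Y)\zeta z\|_{H^{-k}(\Omega)}\leq r^C\|z\|_{L^1(B)}\leq r^C\Xi(o,go)\|w\|_\infty .
\]
This proves the claim.

We may replace $\beta(g^{-1}x)$ by $\beta(g^{-1}y)$ without changing $\E(F_x)$. To see this, insert the partition of unity at $y$, of which only finitely many terms contribute, and translate on the right by $\Lambda$. Now \eqref{eq:cocycle} cancels the integrals, and we get
\[
Z_x-Z_y=\sum_{\gamma\in\Gamma/\Lambda}\big(\sigma_\gamma(x)-\sigma_\gamma(y)\big)D_\gamma .
\]
So $Z_p:=Z_x$ does not depend on $x\in p$ and has the required jump. It is equivariant by Lemma \ref{lem:reg}.

\emph{Step 3: walls near $\Cc_p$.} Let $\mathfrak e$ and $\mathfrak m$ be the difference and the sum of the counting measure on $\Gamma/\Lambda$ and the Haar measure on $G/\Lambda$. The set of $g$ for which $g\Cc$ meets a given unit ball has bounded $\mathfrak m$-measure. Put $\mathcal N=\{g:d(g\Cc,\Cc_p)\leq1\}$.

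Consider finitely many vectors $z_\gamma=\pi(\gamma)w_\gamma$, $\gamma\in\Gamma_p$. Put $a_\gamma=\|w_\gamma\|_{(k)}$ and $a^*_{\gamma'}=\sum_\gamma e^{-\alpha d(\gamma o,\gamma'o)}a_\gamma$. If $g\in\mathcal N$ and $y\in g\Cc$, the projection of $y$ to $\Cc_p$ lies at bounded distance from $g\Cc$, by convexity. Also, a ball of radius $u$ centered near $g\Cc$ meets $g\Cc$ in volume $O(e^{\delta u})$, and $\delta<2\alpha$. So \eqref{eq:loc} and \eqref{eq:proj} give, whenever $|c_\gamma|\leq1$,
\begin{equation}\label{eq:near}
\Big\|E\pi(g)^{-1}\sum_\gamma c_\gamma z_\gamma\Big\|^2\leq N^C\sum_{\gamma'\in\Gamma_p:\ d(\gamma'o,\,g\Cc)\leq C}(a^*_{\gamma'})^2,\qquad g\in\mathcal N .
\end{equation}
Apply this with $c_\gamma=\sigma_g(\gamma o)$ and with $c_\gamma=1$, and integrate against $\mathfrak m$. By \eqref{eq:RD},
\begin{equation}\label{eq:nearsum}
\Big|\sum_{\gamma,\gamma'}\int_{\mathcal N}\sigma_g(\gamma o)\,D_g(z_\gamma,z_{\gamma'})\,d\mathfrak e(g)\Big|\leq N^C\sum_\gamma a_\gamma^2 .
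\end{equation}

\emph{Step 4: the other walls.} We evaluate $Z_p(z_\gamma,z_{\gamma'})$ using the point $x=\gamma o$. By \eqref{eq:nearsum}, \eqref{eq:RD}, Lemma \ref{lem:space}, and invariance, it remains to prove
\begin{equation}\label{eq:far}
\Big|Z_o(w,\pi(\gamma)w')-\int_{\mathcal N}\sigma_g(o)\,D_g(w,\pi(\gamma)w')\,d\mathfrak e(g)\Big|\leq N^Ce^{-\alpha|\gamma|}
\end{equation}
for $\gamma\in\Gamma_p$ and $\|w\|_{(k)}=\|w'\|_{(k)}=1$. The term $\Phi_o$ is covered by Lemma \ref{lem:prim}. Let $F$ be the function $F_o$ for the pair $(w,\pi(\gamma)w')$, and let $t=C'(1+|\gamma|)$ with $C'$ large. What is left is
\[
\E\big(F(1-\chi_t)\big)-\E\big(F1_{\mathcal N}(1-\chi_t)\big)+\E\big(F(1-1_{\mathcal N})\chi_t\big).
\]
The first term is at most $N^Ce^{C|\gamma|-ct}$, by Lemma \ref{lem:reg}. In the second, $d(o,g\Cc)\geq t-C$. So the Cauchy-Schwarz inequality and \eqref{eq:near}, applied to single vectors, bound it by $N^Ce^{-ct}$.

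For the third term let $g\notin\mathcal N$, and let $y_g\in g\Cc$ be the point closest to $\Cc_p$. The two convex sets are at distance at least $1$, so $d(x,g\Cc)\geq d(x,y_g)-C$ for all $x\in\Cc_p$. By \eqref{eq:loc1},
\[
|D_g(w,\pi(\gamma)w')|\leq N^C\,\Xi(o,y_g)\,\Xi(y_g,\gamma o).
\]
The image of $\mathfrak m$ under $g\mapsto y_g$ gives bounded mass to unit balls. So \eqref{eq:conv} bounds the third term by $N^Ct^3\Xi(o,\gamma o)$. This proves \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:corr}]
Let $J=Q_{e_0^-}-Q_{e_0^+}$. The function $\prod_{e^-=p}\sigma_e$ has compact support modulo $\Gamma_p$, and its differential is $\sum_{e^-=p}d\sigma_e$. Integrate this differential against the divergence free form $j_{Q_p}$, and sum over the orbits of vertices. The result is $\fl(J)=0$. By Lemma \ref{lem:freq}, it follows that $|\fl(J(E\,\cdot,E\,\cdot))|\leq e^{-cN}S$.

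Let $J^0(w)=\|1_{I^+}w\|^2$. Then $j_{J^0}=r\int_{I^+}P^m\,d\log P\,d\xi$. So $\fl(J^0)/r$ is the Liouville integral of the derivative of $\sigma$ along the geodesics that end in $I^+$. This is a negative constant, namely minus the measure of the geodesics from $I^-$ to $I^+$ modulo $\Lambda$. Inserting $E$ changes $\fl(J^0)$ by $O(e^{-cN})$.

Hence there is a real $\theta$ with $|\theta|\leq e^{-cN}S$ such that $D=(\theta J^0-J)(E\,\cdot,E\,\cdot)$ has flux zero. Its norm is at most $\mis_N(Q)+|\theta|$. Lemma \ref{lem:jump} gives $Z$, and the remaining mismatch is at most $|\theta|$.
\end{proof}

\section{Gluing along the tree}\label{sec:glue}

\begin{prop}\label{prop:glue}
Let $Q$ be a family with
\[
-b\|w\|_p^2\leq Q_p(w)\leq S\|w\|_p^2,\qquad\mis_N(Q)\leq\epsilon,\qquad 0\leq b,\epsilon\leq1\leq S .
\]
Put $\vartheta=\sqrt\epsilon+e^{-cN}$. There is a family $Q'$ with
\[
0\leq Q'_p(w)\leq N^CS^2\|w\|^2,\qquad\mis_{4N}(Q')\leq N^CS^2\vartheta,
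\]
such that for all $x\in\Cc_p$
\[
|Q'_p(\varphi_x)-Q_p(\varphi_x)|\leq CN^{2k}b+N^{-1}+N^CS^2\vartheta .
\]
\end{prop}

\begin{proof}
\emph{Step 1: positive forms that match exactly.} Let $F_p$ be the external Hilbert sum of the spaces $W_e^N$, $e^-=p$. For $\mathbf w=(w_e)\in F_p$ put $\iota\mathbf w=\sum_ew_e$. The operator $\Pi_p=\Pi_p^N$ fixes the parts $1_{I_e}w_e$. Applying Lemma \ref{lem:freq} to the other parts gives
\[
\|\iota\mathbf w\|_p\leq N^C\|\mathbf w\|,\qquad\|\iota\mathbf w\|_p^2\leq(1+N^2)^k\|\iota\mathbf w\|^2+e^{-2cN}\|\mathbf w\|^2 .
\]
Put $A=(1+N^2)^kb+N^{-1}$ and
\[
q_p(\mathbf w)=Q_p(\iota\mathbf w)-\frac12\sum_{e^-=p}(Q_{e^-}-Q_{e^+})(w_e)+A\|\iota\mathbf w\|^2+\vartheta^2\|\mathbf w\|^2 .
\]
Then $N^{-1}\|\iota\mathbf w\|^2\leq q_p(\mathbf w)\leq N^CS\|\mathbf w\|^2$. The forms $q_{e^-}$ and $q_{e^+}$ agree on their common summand $W_e^N$.

\emph{Step 2: amalgamation.} Let $\theta_p:F_p\to\Hh_p$ be the Hilbert space completion for $q_p$. The images of $W_e^N$ in $\Hh_{e^-}$ and $\Hh_{e^+}$ are closed and isometric. We identify them and call this space $\mathcal W_e$. Choose a root $p_0$ and put
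\[
\Hh=\Hh_{p_0}\oplus\bigoplus_{e\text{ pointing away from }p_0}(\Hh_{e^+}\ominus\mathcal W_e).
\]
Every $\Hh_p$ embeds in $\Hh$, by induction on the distance from $p_0$. The inner product between $\Hh_p$ and $\Hh_{p'}$ is given by the successive orthogonal projections onto the spaces $\mathcal W_e$ along the path from $p$ to $p'$. So it does not depend on the root, and $\Gamma$ acts unitarily on $\Hh$.

For fixed $p$, the spaces $\Hh_{e^+}\ominus\mathcal W_e$, $e^-=p$, are orthogonal to each other and to $\Hh_p$. If $y_e\in\Hh_{e^+}$, its component in $\mathcal W_e$ is $\theta_p(w_e)$ with $\|w_e\|^2\leq N\|y_e\|^2$. The upper bound for $q_p$ therefore gives
\begin{equation}\label{eq:bessel}
\Big\|\sum_{e^-=p}y_e\Big\|^2\leq N^CS\sum_{e^-=p}\|y_e\|^2,\qquad y_e\in\Hh_{e^+}.
\end{equation}

\emph{Step 3: reading the data from the neighbors.} Regard $\Pi_pw=\sum_eE_e^N1_{I_e}w$ as an element of $F_p$. Define equivariant operators $V\to\Hh$ by
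\[
\Theta_p=\theta_p\Pi_p,\qquad\Theta'_pw=\sum_{e^-=p}\Theta_{e^+}(1_{I_e}w).
\]
Then $\|\Theta_p\|\leq N^CS^{1/2}$, and $\|\Theta'_p\|\leq N^CS$ by \eqref{eq:bessel}. We put $Q'_p(w)=\|\Theta'_pw\|^2$.

Let $w\in W_e^N$ be supported in $I_e$. Then $\Theta_{e^-}w-\Theta_{e^+}w=\theta_{e^+}(\mathbf z)$. Here $\mathbf z\in F_{e^+}$ is $w$, placed in the summand of $\bar e$, minus $\Pi_{e^+}w$. We have $\|\mathbf z\|\leq2\|w\|$, and $\|\iota\mathbf z\|_{e^+}\leq e^{-cN}\|w\|$ by Lemma \ref{lem:freq}. So $q_{e^+}(\mathbf z)\leq N^CS\vartheta^2\|w\|^2$. Summing over $e$ with \eqref{eq:bessel} yields
\begin{equation}\label{eq:close}
\|(\Theta_p-\Theta'_p)\Pi_p\|\leq N^CS\vartheta .
\end{equation}

Now let $w\in W_e^{4N}$ be supported in $I_e$. Then $\Theta'_{e^-}w=\Theta_{e^+}w$, and $\|(1-\Pi_{e^+})w\|\leq e^{-cN}\|w\|$ by Lemma \ref{lem:freq}. So \eqref{eq:close} gives
\[
\|(\Theta'_{e^-}-\Theta'_{e^+})w\|=\|(\Theta_{e^+}-\Theta'_{e^+})w\|\leq N^CS\vartheta\|w\| .
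\]
By symmetry the same holds for $w$ supported in $I_{\bar e}$. This proves the bound on the mismatch.

Finally, let $x\in\Cc_p$. By Lemma \ref{lem:freq} and \eqref{eq:close}, $Q'_p(\varphi_x)=q_p(\Pi_p\varphi_x)+O(N^CS^2\vartheta)$. By the definition of $q_p$, this differs from $Q_p(\varphi_x)$ by at most $A+N^CS^2\vartheta$.
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $N_j=4^jr^2$. Let $Q^0$ be the constant family given by Proposition \ref{prop:scar}. It satisfies the hypotheses of Proposition \ref{prop:glue} at frequency $N_0$ with
\[
b_0=r^{-4k-1},\qquad S_0=r^C,\qquad\epsilon_0=0 .
\]
Given $Q^j$, let $\tilde Q^j$ be the positive family from Proposition \ref{prop:glue}. Apply Proposition \ref{prop:corr} to it at frequency $N_{j+1}$, and put $Q^{j+1}=\tilde Q^j+Z^j$. We may take
\[
S_{j+1}=N_j^CS_j^2,\qquad b_{j+1}=N_j^CS_j^2\big(\sqrt{\epsilon_j}+e^{-cN_j}\big),\qquad\epsilon_{j+1}=e^{-cN_{j+1}}S_{j+1},
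\]
and $|Z^j_p(w)|\leq b_{j+1}\|w\|_p^2$. The first recursion gives $\log S_j\leq C2^j\log r$. For large $r$ this is negligible compared with $N_j$, uniformly in $j$. So $b_j,\epsilon_j\leq e^{-c'N_j}$ for all $j\geq1$, and the iteration continues forever. Summing the changes in the values on $\varphi_x$, we get
\begin{equation}\label{eq:dens}
\tilde Q^j_p(\varphi_x)=Q^0(\varphi_x)+O(r^{-1})\qquad\text{uniformly in $j$, $p$, and $x\in\Cc_p$.}
\end{equation}

Fix $r$ and a vertex $p_0$. The kernels $k_j(x,y)=\tilde Q^j_{p_0}(\varphi_x,\varphi_y)$ are positive semidefinite, and they are eigenfunctions in each variable. For each wall $e$, the mismatch bound and the last part of Lemma \ref{lem:freq} show that
\[
\tilde Q^j_{e^-}(\varphi_x,\varphi_y)-\tilde Q^j_{e^+}(\varphi_x,\varphi_y)\longrightarrow0\qquad(j\to\infty)
\]
locally uniformly in $x,y$. So replacing $p_0$ by any other vertex changes $k_j$ by a term that tends to zero. Together with \eqref{eq:dens}, this shows that the $k_j$ are locally uniformly bounded. By elliptic regularity a subsequence converges smoothly to a positive semidefinite kernel $k_\infty$. It is $\Gamma$-invariant, because $k_j(\gamma x,\gamma y)=\tilde Q^j_{\gamma^{-1}p_0}(\varphi_x,\varphi_y)$.

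The reproducing kernel construction now gives a separable Hilbert space, a unitary representation $\tau$, and a smooth equivariant map $\psi$ with $\langle\psi(x),\psi(y)\rangle=k_\infty(x,y)$. Since $k_\infty$ is an eigenfunction in each variable, $\Delta\psi=(\rho^2+r^2)\psi$. By \eqref{eq:dens} and Proposition \ref{prop:scar},
\[
\int_\M|\psi|^2\leq C\log r,\qquad|\psi|^2\vol\geq\tfrac12\vol+c\,(\log r)\,\nu_r .
\]
Normalizing $\psi$ finishes the proof. Note that $\psi$ vanishes nowhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Closed hyperbolic $3$-manifolds are virtually fibered \cite{Agol}, so $\Gamma$ has property FD \cite{LS,BTD}. This means that any finite set of matrix coefficients of a unitary representation can be approximated by those of a finite-dimensional representation with finite image.

Let $\psi$ be the eigensection just constructed, and let $\beta\in C_c^\infty(X)$ have $\Gamma$-translates that sum to $1$. Then
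\[
\psi(x)=\sum_{\gamma\in\Gamma}\tau(\gamma)(\beta\psi)(\gamma^{-1}x).
\]
Approximate $\beta\psi$ in $C^{j+2}$ by a finite sum $\sum_if_iy_i$, with scalar $f_i$ supported in $\operatorname{supp}\beta$ and $y_i\in\Hh$. Choose a finite-dimensional $\tau'$ with finite image and vectors $y'_i$ that nearly reproduce the finitely many relevant numbers $\langle\tau(\gamma)y_i,y_l\rangle$. Put
\[
\psi'(x)=\sum_{\gamma,i}f_i(\gamma^{-1}x)\,\tau'(\gamma)y'_i .
\]
The pointwise inner products of the derivatives of $\psi'$ up to order $j+2$ are then uniformly close to those of $\psi$. So $|\psi'|$ is close to $|\psi|>0$, and $f=(\Delta-1-r^2)\psi'$ is as small as we wish in $C^j$.

Regard the bundle as a real Euclidean bundle with inner product $(\cdot,\cdot)$, and define
\[
\mathbf V=-\frac{f\otimes\psi'+\psi'\otimes f}{|\psi'|^2}+\frac{(f,\psi')}{|\psi'|^4}\,\psi'\otimes\psi' .
\]
This field is symmetric and small in $C^j$, and $\mathbf V\psi'=-f$. It remains to normalize $\psi'$.
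\end{proof}

\end{document}
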